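# A short proof of free boundary regularity under a gradient constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Safdari's theorem that the free boundary of the planar torsion problem with an $\ell^q$ gradient constraint is as smooth as the tangent to the fixed boundary. The slack $1-|Du|_q$ is positive and superharmonic in the elastic set, and it is a lower bound for a directional derivative of the gap between $u$ and the obstacle. This makes the free boundary a Lipschitz graph, and linear estimates in a half-disc do the rest. We also show that the original statement about reentrant corners needs one exception.

## 1. The theorem

Let $2\le p<\infty$, $1/p+1/q=1$, $\gamma(x)=|x|_p$ and $\eta>0$. Let $U\subset\mathbb R^2$ be a bounded open set whose boundary consists of finitely many disjoint piecewise $C^2$ Jordan curves, with $U$ on one side of each. Let $u$ minimize
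$$I(v)=\int_U \tfrac12|Dv|^2-\eta v\qquad\text{over }\{v\in H^1_0(U): |Dv|_q\le1\}.$$
Let $d$ be the $\gamma$-distance to $\mathbb R^2\setminus U$. The elastic set, plastic set and free boundary are
$$E=\{x\in U:u<d\},\qquad P=\{x\in U:u=d\},\qquad \Gamma=U\cap\partial E .$$
A *foot* of $x\in U$ is a point $y\in\partial U$ with $\gamma(x-y)=d(x)$.

The map $D\gamma$ is a homeomorphism from the unit $p$-circle onto the unit $q$-circle. Let $\nu$ be the inward normal to $\partial U$ with $|\nu|_q=1$. The *$p$-normal* $\mu$ is defined by $\gamma(\mu)=1$ and $D\gamma(\mu)=\nu$, that is, $\mu_i|\mu_i|^{p-2}=\nu_i$.

If $p>2$, we assume as in [S1] that each non-corner point $y_0\in\partial U$ whose normal is parallel to a coordinate axis satisfies one of the following conditions.

- **(A1)** After translating $y_0$ to $0$ and permuting or reflecting the coordinates, $U$ is locally $\{x_2>b(x_1)\}$ with $b'=c|c|^{p-2}$. Here $c(0)=0$, and $c$ has the regularity assumed of $b'$. Moreover, $c'(0)d(x)\ne1$ whenever $y_0$ is the only foot of $x$.
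- **(A2)** No point of $U$ has $y_0$ as its only foot.

**Theorem.** *Let $m\ge2$ and $0<\alpha<1$. Every $x_0\in\Gamma$ has a unique foot $y_0$.*

*(a) If $\partial U$ is $C^{m+1,\alpha}$ (respectively analytic) near $y_0$, then $\Gamma$ is a $C^{m,\alpha}$ (respectively analytic) curve near $x_0$.*

*(b) If $y_0$ is a reentrant corner and is the foot of all points of $\Gamma$ near $x_0$, then $\Gamma$ is an analytic curve near $x_0$, provided that $p$ is an even integer or $x_0-y_0$ is not parallel to a coordinate axis.*

*In both cases the curve is regular, embedded, and transversal to $x_0-y_0$.*

This is the main theorem of [S1], stated at the end of its Section 5, with two differences. We add transversality, and we add the proviso in (b). The proof in [S1] uses that $\gamma(\cdot-y_0)$ is analytic, which fails on the axes through $y_0$ unless $p$ is even. Section 5 below shows that such points occur and that $\Gamma$ is never analytic at them. So we prove the original statement at every point where it is true.

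### Previous work

For $p=2$ the result is due to Caffarelli and Rivière [CR1, CR2]; see also Caffarelli and Friedman [CF] and the book [F]. Safdari [S1] extended that method to $p\ge2$. His later papers [S2, S3] study the shape of $\Gamma$ and more general distance functions. I know of no other proof for $p>2$.

The proof in [S1] starts from the $C^{1,1}$ regularity of $u$ and characterizes the singular set of $d$. It then shows that $\Gamma$ is a continuous graph, using uniqueness for the Cauchy problem and an oscillation argument. It also imports three results from [F]: a nondegeneracy lemma, the smooth parametrization of Jordan-arc free boundaries, and a density theorem that excludes cusps. The general theory [C1, KN] could replace the parametrization theorem, but it is deeper, and singular points would still have to be excluded.

### What is new

The new ingredient is the use of the inequality
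$$0<1-|Du|_q\le \mu\cdot D(d-u)\quad\text{in }E,$$
whose middle term is superharmonic. Combined with one barrier, it replaces both the continuity argument and the cusp theorem. The same barrier and Koebe's theorem show that the conformal parametrization is Lipschitz, which reduces higher regularity to Poisson's equation in a half-disc. We use no $C^{1,1}$ estimate, no blow-up, no free boundary regularity theorem, and no result of [S1].

The barrier is of a type familiar from Alt [A] and Caffarelli [C2]. Conformal mapping and reflection were used for free boundaries by Lewy and Stampacchia [LS], Kinderlehrer [K], and in [CR1]. The preliminary facts in Lemmas 1 and 4 are known [BS, TV, CF, S1], and we prove them in full.

Besides maximum principles and interior regularity for Poisson's equation, the proof of the Theorem uses three textbook results [P, GT].

- **Riemann–Carathéodory.** Every Jordan domain is a conformal image of the upper half-plane, and the map extends to a homeomorphism of the closures in the sphere.
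- **Koebe.** If $\varphi$ is holomorphic and injective on $B_r(\zeta)$, its image contains the disc of radius $r|\varphi'(\zeta)|/4$ about $\varphi(\zeta)$.
- **Half-disc regularity.** Let $W$ be $C^2$ in a half-disc, continuous on its closure, and zero on the diameter. If $\Delta W$ is bounded, then $W\in C^{1,\alpha}$ on smaller concentric closed half-discs. If $\Delta W\in C^{k-1,\alpha}$ up to the diameter, with $k\ge1$, then $W\in C^{k+1,\alpha}$ on them.

## 2. The minimizer and its slack

**Lemma 1.**

1. *We have $0\le u\le d$ and $u\in C^1(U)$. Also $\Delta u\ge-\eta$ in $U$, with equality in $E$.*
2. *Each $x\in P$ has a unique foot $y$. The segment $(y,x]$ lies in $P$, and its points have foot $y$.*
3. *The slack $h=1-|Du|_q$ is positive and superharmonic in $E$.*

*Proof.* (1) Extend all functions by zero outside $U$. The gradient constraint says that $v$ is 1-Lipschitz for $\gamma$, so it implies $v\le d$. Let $\bar u$ minimize $I$ over the larger set $\{v\in H_0^1(U):v\le d\}$. Since $I(\bar u^+)\le I(\bar u)$, uniqueness gives $\bar u\ge0$.

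For $e\in\mathbb R^2$ put $\psi=(\bar u(\cdot+e)-\bar u-\gamma(e))^+$. Both $\bar u+\psi$ and $\bar u-\psi(\cdot-e)$ lie between $0$ and $d$, so they are admissible. The variational inequality gives
$$\int D\bar u\cdot D\psi\ \ge\ \eta\int\psi\ \ge\ \int D\bar u(\cdot+e)\cdot D\psi .$$
Hence $\int|D\psi|^2\le0$ and $\psi=0$. Thus $\bar u$ satisfies the gradient constraint, and $\bar u=u$. Downward variations now give $\Delta u\ge-\eta$, and two-sided variations give equality in $E$.

Fix a disc $B\Subset U$. Since $\gamma$ is $C^2$ away from $0$, there is $\Lambda>0$ with $\Delta\gamma(x-y)\le\Lambda$ for $x\in B$ and $y\in\partial U$. If $x\in P$ has foot $y$, then
$$u\le\gamma(\cdot-y),\quad\text{with equality at }x. \tag{1}$$
So $u-\Lambda|x|^2/4$ satisfies the super-mean-value inequality on small circles about each point of $P\cap B$. It also does so about each point of $E\cap B$, and is therefore superharmonic in $B$. Thus $-\eta\le\Delta u\le\Lambda$ in $B$, and $u\in C^1$.

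(2) By (1), $Du(x)=D\gamma(x-y)$. This determines the direction of $x-y$, and hence $y$. For $x'\in(y,x]$,
$$u(x')\ge u(x)-\gamma(x-x')=\gamma(x'-y)\ge d(x')\ge u(x'),$$
so equality holds throughout.

(3) We have $h=\min_{\gamma(e)=1}(1-e\cdot Du)$. In $E$ this is a continuous minimum of nonnegative harmonic functions, so it is superharmonic.

Suppose $h(x)=0$ with $x\in E$. By the strong maximum principle, $e\cdot Du=1$ on the component of $E$ containing $x$, for some $e$ with $\gamma(e)=1$. Let $t>0$ be the first value with $x-te\notin E$. Then $u(x)=d(x-te)+t\ge d(x)$, a contradiction. ∎

## 3. The main argument

This section is local and is invariant under rigid motions.

**Proposition 2.** *Let $B$ be a disc centred at $0$, and let $0\le w\in C^1(B)$. Write $E=\{w>0\}$ and $\Gamma=B\cap\partial E$, and suppose $0\in\Gamma$. Assume:*

*(i) $\Delta w=f$ in $E$, where $f\in C^{m-1,\alpha}(B)$, $m\ge2$, and $f(0)>0$.*

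*(ii) $0<h\le\xi\cdot Dw$ in $E$, where $h$ is continuous and superharmonic in $E$, and $\xi$ is a continuous nonvanishing vector field on $B$.*

*Then near $0$, $\Gamma$ is a regular embedded $C^{m,\alpha}$ curve transversal to $\xi(0)$. It is analytic if $f$ is.*

After shrinking $B$, we may assume that $f\ge\lambda>0$ and that $Df$ is bounded. Note that $w\in C^3(E)$, and that $w$ and $Dw$ vanish outside $E$.

**Lemma 3 (barrier).** *Let $\overline{B_{2r}}\subset B$. Let $H$ be positive and continuous on $E\cap\overline{B_{2r}}$, and superharmonic in $E\cap B_{2r}$. Then $|Dw|\le MH$ in $E\cap B_r$ for some constant $M>0$.*

*Proof.* Choose $N$ with $Nf\ge4+|Df|$. The set
$$\{x\in\partial B_{2r}:\ |Dw|+Nw\ge r^2\}$$
is a compact subset of $E$, so we can choose $M>0$ with $MH\ge|Dw|+Nw$ on it. For $a\in E\cap B_r$ and $|e|=1$, put
$$\Phi=MH+|x-a|^2-e\cdot Dw-Nw .$$
This is superharmonic in $E\cap B_{2r}$, because $4-e\cdot Df-Nf\le0$. Its lower limit at points of $\Gamma$ is nonnegative. It is also nonnegative on $E\cap\partial B_{2r}$, by the choice of $M$ and because $|x-a|\ge r$ there. Hence $\Phi(a)\ge0$, which gives $e\cdot Dw(a)\le MH(a)$. ∎

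*Proof of Proposition 2.*

**Step 1: $\Gamma$ is a Lipschitz graph.** Lemma 3 with $H=h$ gives $|Dw|\le M\xi\cdot Dw$ near $0$. Work in a disc where also $M|\xi-\xi(0)|\le\frac12$, and rotate so that $\xi(0)$ points along the positive $x_2$-axis. Then
$$|Dw|\le L\,\partial_2w,\qquad L=2M|\xi(0)|.$$
So $w$ is nondecreasing in every direction of the open cone $K=\{x_2>L|x_1|\}$.

Within this disc, $w(x)=0$ therefore implies $w=0$ on $x-K$. If $x\in\Gamma$, then also $w>0$ on $x+K$, since otherwise $w$ would vanish near $x$. Thus, in a small rectangle $Q=(-r,r)\times(-2Lr,2Lr)$,
$$E\cap Q=\{x\in Q:x_2>\ell(x_1)\},$$
where $\ell$ is $L$-Lipschitz and $\ell(0)=0$.

**Step 2: the conformal parametrization is Lipschitz.** Let $\varphi$ map the upper half-plane conformally onto the Jordan domain $E\cap Q$, with $\varphi(0)=0$. It maps a real interval about $0$ homeomorphically onto a neighbourhood of $0$ in $\Gamma$. Apply Lemma 3 again, now to the positive harmonic function $H=\operatorname{Im}\varphi^{-1}$.

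By Koebe's theorem, $E\cap Q$ contains the closed disc $B'$ with centre $\varphi(\zeta)$ and radius $\rho=\frac15|\varphi'(\zeta)|\operatorname{Im}\zeta$. Since $0\notin B'$, we have $B'\subset B_{2|\varphi(\zeta)|}$. So $|Dw|\le MH$ on $B'$ when $\zeta$ is small. The divergence theorem and the mean value property give
$$\lambda\pi\rho^2\le\int_{B'}\Delta w\le\int_{\partial B'}|Dw|\le M\int_{\partial B'}H=2\pi\rho M\operatorname{Im}\zeta .$$
Hence $|\varphi'|\le10M/\lambda$ near $0$.

**Step 3: it is $C^{m,\alpha}$.** Write $z=x_1+ix_2$ and $w_z=\frac12(\partial_1w-i\partial_2w)$, and put $W=w_z\circ\varphi$. On a small closed upper half-disc, $W$ is continuous and vanishes on the diameter. Since $4w_{z\bar z}=f$, in the interior we have
$$\overline{\varphi'}=\frac{4W_{\bar\zeta}}{f\circ\varphi},\qquad\qquad \Delta W=(f_z\circ\varphi)\,|\varphi'|^2 . \tag{2}$$
We use these identities alternately, shrinking the half-disc each time.

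By Step 2, $\Delta W$ is bounded. So $W\in C^{1,\alpha}$, and the first identity gives $\varphi\in C^{1,\alpha}$. If $\varphi\in C^{k,\alpha}$ with $1\le k\le m-1$, then $\Delta W\in C^{k-1,\alpha}$. So $W\in C^{k+1,\alpha}$, and the first identity gives $\varphi\in C^{k+1,\alpha}$. Thus $\varphi\in C^{m,\alpha}$ up to the diameter.

**Step 4: $\varphi'(0)\neq0$.** The function $h\circ\varphi$ is positive and superharmonic. Compare it with a small multiple of $-\log|\zeta-i|$ on $\frac12<|\zeta-i|<1$. This gives Hopf's bound
$$h(\varphi(i\tau))\ge\varepsilon\tau\qquad(0<\tau<\tfrac12) \tag{3}$$
for some $\varepsilon>0$. By (ii), $h\circ\varphi\le C|W|$ near $0$, so the normal derivative of $W$ at $0$ is nonzero. Its tangential derivative is zero. Hence $W_{\bar\zeta}(0)\ne0$, and $\varphi'(0)\neq0$ by (2).

So $\Gamma$ is a regular embedded $C^{m,\alpha}$ curve near $0$. By Step 1 it is transversal to $\xi(0)$.

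**Step 5: analyticity.** Suppose $f$ is analytic. Integrating its power series in $\bar z$ gives a function $G(z,\omega)$, holomorphic near $(0,0)$, with $G(0,0)=0$ and $4G_\omega(z,\bar z)=f(z)$. The function $g(z)=G(z,\bar z)-w_z(z)$ is continuous near $0$, holomorphic in $E$, and zero at $0$.

Since $G_\omega(0,0)\ne0$, the equation $G(z,S)=g(z)$ has a unique small solution $S(z)$. It is continuous near $0$ and holomorphic in $E$, and $S(z)=\bar z$ on $\Gamma$. Therefore $\overline{S(\varphi(\bar\zeta))}$ is holomorphic in a lower half-disc and agrees with $\varphi$ on the diameter. By Morera's theorem, $\varphi$ extends holomorphically across $0$. ∎

## 4. Proof of the Theorem

The foot $y_0$ is unique by Lemma 1, since $\Gamma\subset P$. It remains to check the hypotheses of Proposition 2. We use two elementary facts about feet.

First, if a point has a unique foot, then all feet of nearby points are close to it, by compactness. Second, if a non-corner point $y$ is a foot of $x$, then $D\gamma(x-y)$ is normal to $\partial U$ by minimality, and $(y,x]\subset U$. Hence
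$$x=y+d(x)\mu(y). \tag{4}$$

### Part (a)

Put $w=d-u$. On any open subset of $U$ where $d$ is $C^2$, put $f=\eta+\Delta d$. There,
$$\Delta w\le f,\qquad \Delta w=f\ \text{ in }E,\qquad f\ge0\ \text{ on }P. \tag{5}$$
The first two statements come from Lemma 1. The third holds because a strictly superharmonic function has no interior minimum.

**Lemma 4.** *In case (a), $d$ is $C^{m+1,\alpha}$ (respectively analytic) near $x_0$, and $f(x_0)>0$.*

*Proof.* Let $y(t)$ be a regular $C^{m+1,\alpha}$ parametrization of $\partial U$ with $y(0)=y_0$. In the analytic case, read "analytic" for each Hölder class below.

Call $y_0$ *axial* if $p>2$ and $\nu(0)$ is parallel to an axis. If $y_0$ is not axial, then $\nu(t)$ and $\mu(t)$ are $C^{m,\alpha}$ by their definitions. If it is axial, then (A2) fails, so (A1) holds. Take $y(t)=(t,b(t))$. Since $|c|^p=|b'|^q=cb'$, the vectors
$$\mu=\frac{(-c,1)}{(1+cb')^{1/p}},\qquad \nu=\frac{(-b',1)}{(1+cb')^{1/q}}$$
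are again $C^{m,\alpha}$.

Differentiating $\gamma(\mu)=1$ gives $\nu\cdot\mu'=0$. So $\mu'(0)=-\kappa y'(0)$ for some number $\kappa$. In the axial case $\kappa=c'(0)$.

*Smoothness of $d$.* Put $F(t,s)=y(t)+s\mu(t)$. For $0<s\le d(x_0)$, the point $F(0,s)$ is plastic and has the unique foot $y_0$, by Lemma 1. The columns of $DF(0,s)$ are $(1-\kappa s)y'$ and $\mu$. So if $\kappa s\ne1$, then $F$ is a $C^{m,\alpha}$ diffeomorphism near $(0,s)$.

By the two facts about feet, its local inverse is $x\mapsto(t,d(x))$, where $y(t)$ is the foot of $x$. In particular $d$ is differentiable. Since $d\le\gamma(\cdot-y(t))$ with equality at $x$, we get $Dd\circ F=\nu$. Thus $d\in C^{m+1,\alpha}$ near $F(0,s)$.

Differentiating $Dd\circ F=D\gamma(\mu)$ at $(0,s)$ gives
$$D^2d\,\mu=0,\qquad(1-\kappa s)\,D^2d\,y'=-\kappa\, D^2\gamma(\mu)\,y' .$$
Also $D^2\gamma(\mu)\mu=0$ by homogeneity. Hence $(1-\kappa s)D^2d=-\kappa D^2\gamma(\mu)$, and
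$$f(F(0,s))=\eta-\frac{\kappa\,\Delta\gamma(\mu)}{1-\kappa s},\qquad \Delta\gamma(\mu)=(p-1)|\mu_1\mu_2|^{p-2}|\mu|^2 . \tag{6}$$

We claim that $\kappa d(x_0)\neq1$. In the axial case this is part of (A1). Otherwise $\Delta\gamma(\mu)>0$, so $\kappa d(x_0)=1$ would give $f(F(0,s))\to-\infty$ as $s\uparrow d(x_0)$, contrary to (5). So $d\in C^{m+1,\alpha}$ near $x_0$.

*Positivity of $f(x_0)$.* By (5), we need only exclude $f(x_0)=0$. In that case $\kappa\Delta\gamma(\mu)\neq0$, and differentiating (6) in $s$ shows that $Df(x_0)\ne0$. Choose Euclidean coordinates centred at $x_0$ in which $f=-ax_2+o(|x|)$ with $a>0$.

On a small triangle $T=\{|x_1|\le x_2\le r\}$ we have $f<0$ except at $0$. By (5), $w$ is positive on $T\setminus\{0\}$ and superharmonic inside $T$. So for some $\varepsilon>0$, the inequality $w\ge\varepsilon(x_2^2-x_1^2)$ holds on $\partial T$, and hence in $T$. As $w\ge0$, its mean over $\partial B_\rho$ is at least $\varepsilon'\rho^2$ for small $\rho$, with $\varepsilon'>0$.

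On the other hand, $\Delta w\le C|x|$ near $0$. So $w-C|x|^3$ is superharmonic and vanishes at $0$, and the same mean is at most $C\rho^3$. This is a contradiction. ∎

Near $x_0$, define $\xi(F(t,s))=\mu(t)$. Then $\gamma(\xi)=1$ and $\xi\cdot Dd=\mu\cdot\nu=1$. By Lemma 1 and Hölder's inequality,
$$0<h=1-|Du|_q\le1-\xi\cdot Du=\xi\cdot Dw\quad\text{in }E. \tag{7}$$
Proposition 2 now proves (a).

### Part (b)

Near $x_0$, the function $\gamma(x-y_0)-u$ is $C^1$, nonnegative, positive in $E$, and zero on $\Gamma$. Its gradient therefore vanishes on $\Gamma$. Let $w$ equal this function in $E$ and $0$ elsewhere. Then $w\in C^1$, and in $E$
$$\Delta w=f:=\eta+\Delta\gamma(x-y_0).$$
By convexity $f\ge\eta$, and under the proviso in (b), $f$ is analytic near $x_0$. Inequality (7) holds with $\xi=(x-y_0)/\gamma(x-y_0)$. Proposition 2 proves (b). ∎

**Remark.** Suppose the foot $y_0$ is a corner. It is reentrant (its angle is at least $\pi$), because a $p$-disc in $U$ touches it. If $x_0$ lies on neither of the two $p$-normals at $y_0$, then all points near $x_0$ have foot $y_0$. Otherwise, passing to the limit in (4) would put $x_0$ on one of these normals. So the hypothesis on feet in (b) holds except on those two rays, which [S1] also excludes.

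## 5. The proviso in (b) is necessary

This section is not needed for the Theorem. It uses the following form of the Phragmén–Lindelöf theorems [T, §5.6]. Let $R$ be holomorphic in a half-disc, continuous on its closure except at the centre $0$, and $O(|\zeta|^{-N})$ for some $N$. If $R$ is bounded on the diameter, then it is bounded. If it also has limits at $0$ along both halves of the diameter, these limits are equal.

**Proposition 5.** *Suppose $p$ is not an even integer. If all points of $\Gamma$ near $x_0\in\Gamma$ have foot $y_0$, and $x_0-y_0$ is parallel to an axis, then $\Gamma$ is not a regular analytic curve near $x_0$. For large $\eta$, such a point exists in the polygon $U=\{x\in(-1,1)^2:x_2>-|x_1|\}$.*

*Proof.* We may take $y_0=0$ and $x_0=(0,s)$ with $s>0$. Suppose $\Gamma$ is analytic near $x_0$. Then there is a conformal map $\varphi$ of a disc, with $\varphi(0)=x_0$, sending the real diameter into $\Gamma$ and the upper half-disc into $E$. Since $\Delta u=-\eta$ in $E$, the function
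$$\Psi(\zeta)=(\partial_1u-i\partial_2u)(\varphi(\zeta))+i+\frac\eta2\Big(\overline{\varphi(\zeta)}-\overline{\varphi(\bar\zeta)}\Big)$$
is holomorphic in the upper half-disc and continuous up to the diameter.

For real $t$, put $k(t)=\operatorname{Re}\varphi(t)/\operatorname{Im}\varphi(t)$, so that $k(0)=0$. Since $Du=D\gamma$ on $\Gamma$ near $x_0$,
$$\Psi(t)=k|k|^{p-2}+O(|k|^p).$$
By Phragmén–Lindelöf, $R=\Psi/\zeta^{p-1}$ is bounded near $0$. As $p>2$, this gives $\operatorname{Im}\Psi(i\tau)=o(\tau)$, that is,
$$1-\partial_2u(\varphi(i\tau))=\eta\tau\operatorname{Re}\varphi'(0)+o(\tau).$$
The function $1-\partial_2u\ge h$ is positive and harmonic in $E$. Hopf's bound, as in (3), therefore gives $k'(0)=\operatorname{Re}\varphi'(0)/s>0$. The limits of $R$ along the positive and negative real axes are $k'(0)^{p-1}$ and $e^{-i\pi p}k'(0)^{p-1}$. They must be equal, so $p$ is an even integer, a contradiction.

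In the polygon, all points near $(0,s)$ have foot $0$ when $0<s<\frac12$. The point $(0,\frac12)$ has two feet, so it is elastic. Let $a=(0,\frac14)$, and fix $\rho$ with $d=\gamma$ on $\overline{B_\rho(a)}\subset U$. The function $d-u-\eta|x-a|^2/4$ is subharmonic in $E\cap B_\rho(a)$. Since $d-u\le1$, it is nonpositive on the boundary of that set once $\eta\ge4/\rho^2$. The maximum principle then rules out $a\in E$. So $\Gamma$ contains a point $(0,s)$ with $\frac14\le s<\frac12$. ∎
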